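\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\alb}{\mathsf{X}}
\newcommand{\xs}{\alb^*}
\newcommand{\xmo}{\alb^{-\omega}}
\newcommand{\arr}{\longrightarrow}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\lims}{\mathcal{J}_G}
\newcommand{\limg}{\mathcal{X}_G}
\newcommand{\julia}{\lim\nolimits_\iota\F}
\newcommand{\img}{\mathrm{IMG}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\si}{\mathsf{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{examp}{Example}

\title[Rigidity of contracting automata]{A short proof of the rigidity
theorem for contracting topological automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

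\begin{document}

\begin{abstract}
By a theorem of V.~Nekrashevych, the dynamics of a contracting
topological automaton on its Julia set can be reconstructed from the
iterated monodromy group. We give a short proof, for spaces and for
orbispaces. The Julia set and the limit space of the group are both
quotients of one compact space, and the triangle inequality shows that
the two quotient maps have the same fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An expanding dynamical system can often be recovered from coarse
information, because two points that stay a bounded distance apart under
unlimited magnification must coincide. The classical instance is the
theorem of M.~Shub~\cite{shub} that an expanding endomorphism of a closed
manifold is determined by its action on the fundamental group.
V.~Nekrashevych~\cite{nek:models} proved a general theorem of this kind,
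in which the coarse information is a group acting on a rooted tree. The
purpose of this note is to prove his theorem using little more than the
observation just made.

The theorem concerns \emph{topological automata} $\F=(\M,\M_1,f,\iota)$,
where $f:\M_1\arr\M$ is a finite covering and $\iota:\M_1\arr\M$ is
continuous. Repeated pull-backs give coverings $f_n:\M_{n+1}\arr\M_n$ and
maps $\iota_n:\M_{n+1}\arr\M_n$. The inverse limit $\julia$ of the maps
$\iota_n$ plays the role of the Julia set, and the coverings induce a map
$f_\infty$ on it. The monodromy of the coverings defines a self-similar
group $\img(\F)$. Automata with equivalent groups are called
\emph{combinatorially equivalent}. The automaton is \emph{contracting} if
$\M$ is a compact length space and $\iota$ uniformly shortens the paths
lifted by $f$.

\begin{theorem}[{\cite[Theorems~1.1 and~5.10]{nek:models}}]
\label{th:main}
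Let $\F=(\M,\M_1,f,\iota)$ be a contracting topological automaton, where
$\M$ is a semi-locally simply connected space or a developable orbispace.
Then the group $\img(\F)$ is contracting, and $(\julia,f_\infty)$ is
topologically conjugate to its limit dynamical system. In particular,
combinatorially equivalent automata of this kind have topologically
conjugate systems $(\julia,f_\infty)$.
\end{theorem}

Developability is the assumption made on orbispaces
in~\cite[Section~5.2]{nek:models}. The second result of that paper, a
construction of simplicial models, is a separate statement and is not
discussed here.

The earlier proofs known to us construct a map and then examine it. For
partial self-coverings (\cite[Theorem~4.6]{nek:img},
\cite[Section~5.5]{nek:book}), a sequence of letters is sent to the limit
of a chain of lifted paths. One shows that this coding is continuous and
onto, and then finds its fibers. For automata, the proof
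in~\cite{nek:models} rewrites the iterates as tensor products of the
universal covering with a bimodule and maps their inverse limit to a
non-compact \emph{limit $G$-space}. It checks in turn that the map is well
defined, onto, one-to-one and a homeomorphism. One must then descend to
the quotient, and pass from the fundamental group to $\img(\F)$. The
group-action form of the theorem is also treated in~\cite{nek:dyngroups},
and the recent papers~\cite{nek:dimension,nek:polytopal} quote the result
from these sources. Y.~Ishii and J.~Smillie~\cite{ishiismillie} obtain
conjugacies by shadowing, under the stronger assumption that the two
systems are homotopy equivalent.

We work with a relation instead of a map, and we stay in the compact
spaces $\M_n$. Lift the length structure to $\M_n$, and label the fiber
over the basepoint by the words of length $n$. Then equality of two points
of $\julia$ and asymptotic equivalence of two sequences of letters are the
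same condition: \emph{the distances in $\M_n$ remain bounded}. The pairs
formed by a sequence and a point that stay within a fixed distance of each
other make up a compact set. This set projects onto both spaces, and the
theorem follows. No convergence or continuity estimate is needed. We use
no bimodules or limit $G$-spaces, and nothing about the limit space beyond
its definition. The argument involves $\img(\F)$ directly, so the kernel
of the monodromy action needs no separate treatment.

The ingredients have precedents. The coding of the fibers, the recursion
for the monodromy and the estimate showing that the group is contracting
are due to Nekrashevych~\cite{nek:img,nek:book}. Our sets $R_n$ are a
counterpart of the invariant compact set in the proof
of~\cite[Theorem~5.9]{nek:models}. The lifted metrics on $\M_n$ are used
by K.~Pilgrim and D.~Thurston~\cite{pilgrimthurston}. Bounded distance in
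the Schreier graphs underlies the description of the limit space as a
hyperbolic boundary~\cite[Section~3.8]{nek:book}. A shadowing principle
for inverse sequences of contractions is given by
L.~Rempe~\cite[Section~4]{rempe}. Our contribution is to reduce the theorem
to the comparison of bounded distances on one compact relation.

Sections~\ref{s:groups} and~\ref{s:automata} contain the definitions,
together with the few formulas that we need. Theorem~\ref{th:main} is
proved in Section~\ref{s:contracting}. The last section is not used in the
proof. It shows that for ordinary spaces semi-local simple connectedness
can be dropped, and it gives the group-action form of the theorem.

\section{Self-similar groups}
\label{s:groups}

Let $\alb$ be a finite alphabet, and let $\xs$ be the tree of finite
words, in which $v$ is joined to $vx$ for $x\in\alb$.

\begin{defi}
A group $G$ of automorphisms of the rooted tree $\xs$ is
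\emph{self-similar} if for all $g\in G$ and $v\in\xs$ there is an element
$g|_v\in G$ with $g(vu)=g(v)g|_v(u)$ for all $u\in\xs$. It is
\emph{contracting} if some finite subset of $G$ contains, for each
$g\in G$, the elements $g|_v$ for all sufficiently long $v$.
\end{defi}

The \emph{wreath recursion} is the homomorphism
$G\arr\mathrm{Sym}(\alb)\ltimes G^\alb$ that records the action of $g$ on
$\alb$ and the elements $g|_x$, $x\in\alb$. It determines the action on
$\xs$. Two self-similar groups are \emph{equivalent} if, after they are
identified by an isomorphism, their wreath recursions differ by an inner
automorphism of $\mathrm{Sym}(\alb)\ltimes G^\alb$.

Let $\xmo$ be the compact space of sequences $w=\ldots x_2x_1$. We write
$w_n=x_n\ldots x_1$, so that $\xmo$ is the inverse limit of the sets
$\alb^n$ under the maps $xv\mapsto v$. The shift is
$\sigma(\ldots x_2x_1)=\ldots x_3x_2$.

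\begin{defi}
Sequences $w,w'\in\xmo$ are \emph{asymptotically equivalent}, written
$w\sim w'$, if $g_n(w_n)=w'_n$ for all $n$, for some sequence $g_n\in G$
taking finitely many values. The \emph{limit dynamical system} of a
contracting group $G$ is the quotient space $\lims=\xmo/{\sim}$ with the
map $\si$ induced by $\sigma$.
\end{defi}

\section{Topological automata and their groups}
\label{s:automata}

\subsection{Iteration}

Let $\F=(\M,\M_1,f,\iota)$ be a topological automaton, with $\M$ path
connected and locally path connected. Put $\M_0=\M$, $f_0=f$ and
$\iota_0=\iota$. The covering $f_n:\M_{n+1}\arr\M_n$ is the pull-back of
$f_{n-1}$ by $\iota_{n-1}$, and $\iota_n:\M_{n+1}\arr\M_n$ is the other
map of the pull-back square. Write
$f^n=f_0\circ\cdots\circ f_{n-1}:\M_n\arr\M$. Composing the squares, we get
\[\M_{n+1}=\{(z,p)\in\M_1\times\M_n\;:\;\iota(z)=f^n(p)\},\]
with $\iota_n(z,p)=p$, $f^{n+1}(z,p)=f(z)$, and
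$f_n(z,p)=(z,f_{n-1}(p))$ for $n\ge1$.

The space $\julia$ consists of the sequences $p=(p_n)_{n\ge0}$ with
$p_n\in\M_n$ and $\iota_n(p_{n+1})=p_n$. The map $f_\infty$ is given by
$f_\infty(p)_n=f_n(p_{n+1})$.

Let $\gamma$ be a path in $\M$, and let $p\in\M_n$ lie over its beginning.
We denote by $\gamma_p$ the lift of $\gamma$ starting at $p$, and by
$\gamma\cdot p$ the end of this lift. Paths are multiplied from right to
left. The description of $\M_{n+1}$ gives
\begin{equation}\label{eq:lift}
\gamma_{(z,p)}=\bigl(\gamma_z,\,\iota(\gamma_z)_p\bigr),\qquad
\gamma\cdot(z,p)=\bigl(\gamma\cdot z,\,\iota(\gamma_z)\cdot p\bigr).
\end{equation}

\subsection{The iterated monodromy group}

Fix $t\in\M$ and identify $\alb$ with $f^{-1}(t)$. For every $x\in\alb$
choose a path $\ell_x$ from $t$ to $\iota(x)$. Define
\begin{equation}\label{eq:coding}
\Lambda(\varnothing)=t,\qquad
\Lambda(xv)=\bigl(x,\,\ell_x\cdot\Lambda(v)\bigr).
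\end{equation}
By induction on $n$, the map $\Lambda$ is a bijection from $\alb^n$ to the
fiber of $f^n$ over $t$. Since the maps $f_n$ commute with lifting of
paths, induction also gives
\begin{equation}\label{eq:tree}
f_n(\Lambda(vx))=\Lambda(v)\qquad(v\in\alb^n,\ x\in\alb).
\end{equation}
Thus the rule $\Lambda(\gamma(v))=\gamma\cdot\Lambda(v)$ defines an action
of $\pi_1(\M,t)$ on the tree $\xs$. By~\eqref{eq:lift}
and~\eqref{eq:coding},
\begin{equation}\label{eq:recursion}
\gamma(xv)=y\,\gamma|_x(v),\qquad\text{where}\quad
y=\gamma\cdot x,\quad\gamma|_x=\ell_y^{-1}\iota(\gamma_x)\ell_x.
\end{equation}

\begin{defi}
The \emph{iterated monodromy group} $\img(\F)$ is the quotient of
$\pi_1(\M,t)$ by the kernel of its action on the fibers of all the maps
$f^n$. Its self-similar action~\eqref{eq:recursion} is called a
\emph{standard action}. Two automata are \emph{combinatorially equivalent}
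if their standard actions are equivalent.
\end{defi}

\begin{lemma}\label{l:choices}
If $\F$ and $\F'$ are combinatorially equivalent, then the choices above
can be made so that $\img(\F)$ and $\img(\F')$ are the same group of
automorphisms of $\xs$.
\end{lemma}

\begin{proof}
Relabeling $f^{-1}(t)$ conjugates the wreath recursion of $G=\img(\F)$ by
an arbitrary permutation. Replacing each $\ell_x$ by $\ell_xh_x$, where
$h_x$ is a loop, changes $\gamma|_x$ to $h_y^{-1}\gamma|_xh_x$. This
conjugates the recursion by an arbitrary element of $G^\alb$. So the two
recursions can be made equal, and then the actions are equal.
\end{proof}

\subsection{Orbispaces}

A developable orbispace $\M$ is the orbispace of a proper action of
$\Gamma=\pi_1(\M)$ on its universal covering $\Y$,
see~\cite[Chapter~III.$\mathcal{G}$]{bridhaefl}. A finite covering of $\M$
with fiber $V$ is the orbispace of the diagonal action of $\Gamma$ on
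$\Y\times V$. We use $\Y$ and $\Y\times V$ as charts. Since $\Y$ is simply
connected, $\iota$ lifts on each sheet $\Y\times\{x\}$ to a map into $\Y$.
It is therefore given by a continuous functor between the groupoids of the
actions.

In this case a \emph{point} means a point of the chart. A \emph{path} is a
finite chain of paths in the chart joined by elements of $\Gamma$, and its
length is the sum of the lengths of the pieces. Pull-backs are pull-backs
of groupoids. With this reading, paths lift uniquely and
formulas~\eqref{eq:lift}--\eqref{eq:recursion} hold as written. Distances,
compactness and inverse limits refer to the underlying spaces. We can thus
treat spaces and orbispaces together.

\section{Contracting automata}
\label{s:contracting}

\subsection{Distances in the iterates}

\begin{defi}
The automaton $\F$ is \emph{contracting} if $\M$ is a compact path
connected length (orbi)space and there is $\lambda\in(0,1)$ such that
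$\len\iota(\gamma_z)\le\lambda\len\gamma$ for every rectifiable path
$\gamma$ in $\M$ and every lift $\gamma_z$ of it to $\M_1$.
\end{defi}

Let $\F$ be as in Theorem~\ref{th:main}, and put $G=\img(\F)$. Measure a
path in $\M_n$ by the length of its image under $f^n$. Let
$d_n(p,q)\in[0,\infty]$ be the infimum of the lengths of the paths from
$p$ to $q$. For $g\in G$, let $\|g\|$ be the infimum of the lengths of the
loops representing $g$. The following lemma is standard and does not use
contraction.

\begin{lemma}\label{l:length}
\begin{enumerate}
\item[(a)] The space $\M_n$ is compact, and $d_n$ is a metric with values
in $[0,\infty]$ that induces its topology.
\item[(b)] Every path in $\M$ is homotopic to a rectifiable one. The
number $\|g\|$ is finite for all $g\in G$, and the set
$\{g\in G:\|g\|\le r\}$ is finite for every $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift the length structure to the universal covering $\Y$. The group
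$\Gamma=\pi_1(\M,t)$ acts on $\Y$ by isometries, properly and
co-compactly. The space $\M_n$ is the quotient of $\Y\times V$ by
$\Gamma$, where $V$ is the fiber of $f^n$. The function $d_n$ is the
distance between orbits, different sheets being infinitely far apart. This
gives~(a).

Any two points of $\Y$ are joined by a rectifiable path, which gives the
first two claims of~(b). The length space $\Y$ is locally compact, and it
is complete by co-compactness. So its closed balls are compact, by the
Hopf--Rinow theorem~\cite[Proposition~I.3.7]{bridhaefl}. By properness,
only finitely many elements of $\Gamma$ move a lift of $t$ by at most
$r+1$. This gives the last claim.
\end{proof}

Replacing the paths $\ell_x$ by homotopic ones does not change $\Lambda$,
so we take them rectifiable. Fix a number $C$ greater than their lengths
and than the diameter of $\M$.

\begin{proposition}\label{pr:distances}
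For $p,q\in\M_{n+1}$, $u,v\in\alb^n$ and $x\in\alb$:
\begin{enumerate}
\item[(i)] $d_n(\iota_np,\iota_nq)\le\lambda\,d_{n+1}(p,q)$ and
$d_n(f_np,f_nq)\le d_{n+1}(p,q)$;
\item[(ii)] $d_n\bigl(\Lambda(v),\iota_n\Lambda(xv)\bigr)\le C$;
\item[(iii)] every point of $\M_n$ is within distance $C$ of a point of
$\Lambda(\alb^n)$;
\item[(iv)] $d_n(\Lambda(u),\Lambda(v))=\inf\{\|g\|:g\in G,\ g(u)=v\}$,
where $\inf\varnothing=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By~\eqref{eq:lift}, the map $\iota_n$ takes a lift of $\gamma$ to a
lift of $\iota(\gamma_z)$. The map $f_n$ takes it to a lift of $\gamma$.

(ii) By~\eqref{eq:coding}, the two points are joined by a lift of
$\ell_x$.

(iii) Join the image of the point in $\M$ to $t$ by a path of length at
most $C$, and lift this path.

(iv) The paths from $\Lambda(u)$ to $\Lambda(v)$ are exactly the lifts,
starting at $\Lambda(u)$, of the loops $\gamma$ with $\gamma(u)=v$.
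\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Put $K=C/(1-\lambda)$, so that $C+\lambda K=K$.

By~\eqref{eq:recursion} we have $\bigl\|g|_x\bigr\|\le\lambda\|g\|+2C$,
hence $\bigl\|g|_v\bigr\|\le\lambda^{|v|}\|g\|+2K$. For all long words $v$
the element $g|_v$ therefore lies in the finite set
$\{h\in G:\|h\|\le2K+1\}$. So $G$ is contracting.

For $w,w'\in\xmo$ and $p,p'\in\julia$ we have
\begin{align}
w\sim w'\quad&\Longleftrightarrow\quad
\sup\nolimits_n d_n(\Lambda(w_n),\Lambda(w'_n))<\infty,
\label{eq:words}\\
p=p'\quad&\Longleftrightarrow\quad
\sup\nolimits_n d_n(p_n,p'_n)<\infty.
\label{eq:points}
\end{align}
The first equivalence follows from~(iv), since a subset of $G$ is finite
exactly when $\|\cdot\|$ is bounded on it. The second follows from~(i),
which gives $d_n(p_n,p'_n)\le\lambda^kd_{n+k}(p_{n+k},p'_{n+k})$ for all
$k$.

Consider the compact sets
\[R_n=\{(v,q)\in\alb^n\times\M_n\;:\;d_n(\Lambda(v),q)\le K\}.\]
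The map $(xv,q)\mapsto(v,\iota_nq)$ takes $R_{n+1}$ into $R_n$, because
$d_n(\Lambda(v),\iota_nq)\le C+\lambda K=K$ by~(ii) and~(i). The inverse
limit of these maps is the compact set
\[R=\{(w,p)\in\xmo\times\julia\;:\;
d_n(\Lambda(w_n),p_n)\le K\text{ for all }n\}.\]
The projection $R_n\arr\alb^n$ is onto since $(v,\Lambda(v))\in R_n$. The
projection $R_n\arr\M_n$ is onto by~(iii). Each fiber of either projection
of $R$ is thus an inverse limit of non-empty compact Hausdorff spaces, so
it is non-empty. Hence $R\arr\xmo$ and $R\arr\julia$ are continuous
surjections of compact Hausdorff spaces. They are therefore quotient maps,
and so is the composition $R\arr\xmo\arr\lims$.

Let $(w,p),(w',p')\in R$. By the triangle inequality, each of the
distances in~\eqref{eq:words} and~\eqref{eq:points} is at most the other
plus $2K$. Hence
\[w\sim w'\quad\Longleftrightarrow\quad p=p'.\]
The quotient maps $R\arr\lims$ and $R\arr\julia$ have the same fibers, so
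they induce a homeomorphism $\lims\arr\julia$.

This homeomorphism conjugates $\si$ to $f_\infty$, because $(w,p)\in R$
implies $(\sigma w,f_\infty p)\in R$. Indeed, by~\eqref{eq:tree} and~(i),
\[d_n\bigl(\Lambda((\sigma w)_n),f_\infty(p)_n\bigr)
=d_n\bigl(f_n\Lambda(w_{n+1}),f_np_{n+1}\bigr)\le K.\]

The standard action was arbitrary, so the last assertion of the theorem
follows from Lemma~\ref{l:choices}. \qed

\begin{examp}
Let $\M=\R/\Z$ and $\M_1=\R/2\Z$, with $f$ the projection and
$\iota(s)=s/2$. Then $\M_n=\R/2^n\Z$, and the points of $\julia$ are the
sequences $(2^n\theta)_{n\ge0}$ for $\theta\in\R/\Z$. Take $t=0$ and
$\ell_x=[0,x/2]$ for $x\in\{0,1\}$. Then
$\Lambda(x_n\ldots x_1)=x_n+2x_{n-1}+\cdots+2^{n-1}x_1$, and $R$ is the
relation ``$0.x_1x_2\ldots$ is a binary expansion of $\theta$''.
\end{examp}

\section{Two complements}

\subsection{Spaces without a universal covering}

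Self-coverings of general compact path connected metric spaces are studied
in~\cite{nek:fp}. The same freedom is available for contracting automata.

\begin{proposition}
If $\M$ is an ordinary space, then Theorem~\ref{th:main} holds without
semi-local simple connectedness.
\end{proposition}

\begin{proof}
The assumption was used only in Lemma~\ref{l:length}. Part~(a) remains
true, since the lifted length metric on a covering of a length space
induces its topology and makes the projection a local
isometry~\cite[Proposition~I.3.25]{bridhaefl}. In particular, by
compactness there is $\varepsilon>0$ such that $d_0(fp,fq)=d_1(p,q)$
whenever $d_1(p,q)\le\varepsilon$.

Call paths $\gamma,\delta:[0,1]\arr\M$ \emph{close} if they have the same
endpoints and $d_0(\gamma(s),\delta(s))<\varepsilon$ for all $s$. For
their lifts from a point $z\in\M_1$, the continuous function
$d_1(\gamma_z(s),\delta_z(s))$ vanishes at $s=0$ and cannot take the value
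$\varepsilon$. So it equals $d_0(\gamma(s),\delta(s))$ for all $s$. Thus
$\gamma\cdot z=\delta\cdot z$, and the paths $\iota(\gamma_z)$ and
$\iota(\delta_z)$ are again close. By~\eqref{eq:lift} and induction, close
paths act in the same way on the fibers of all the maps $f^n$.

Every path is close to a rectifiable one. Hence the paths $\ell_x$ can be
taken rectifiable without changing $\Lambda$, and $\|g\|<\infty$ for all
$g$. The loops of length at most $r$, parametrized with constant speed,
form a totally bounded set in the uniform metric, by the Arzel\`a--Ascoli
theorem. So they represent finitely many elements of $G$. Nothing else
from part~(b) was used.
\end{proof}

\subsection{Limit $G$-spaces}

The rigidity theorem has a second formulation, in terms of group
actions~\cite[Theorem~5.9]{nek:models}. It also follows by comparing two
quotient maps. Here we stay closer to the original proof, from which the
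set $Q$ below is taken.

Let a contracting self-similar group $G$ act from the right on a locally
compact metric space $\Y$, properly and co-compactly by isometries. Let
$I_x:\Y\arr\Y$, $x\in\alb$, be continuous maps such that
$I_x(\xi\cdot g)=I_{g(x)}(\xi)\cdot g|_x$. Put $I_{xv}=I_v\circ I_x$.
Assume that, for some $m\ge1$ and $\lambda<1$, the maps $I_v$ with
$v\in\alb^m$ are $\lambda$-Lipschitz.

Let $G$ act on $B_n=\alb^n\times G$ by $h\cdot(v,g)=(h(v),h|_vg)$. Let
$\Y_n$ be the quotient of $\Y\times B_n$ by the identifications
$[\xi\cdot h,b]=[\xi,h\cdot b]$, so that $\Y_0=\Y$. The rule
\begin{equation}\label{eq:bonding}
(\xi,xv,g)\mapsto(I_x(\xi),v,g)
\end{equation}
induces maps $\Y_{n+1}\arr\Y_n$. The \emph{limit $G$-space} $\limg$ is the
quotient of $\xmo\times G$ in which $(w,g)$ and $(w',g')$ are identified
if $h_n\cdot(w_n,g)=(w'_n,g')$ for a sequence $h_n$ taking finitely many
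values. The group $G$ acts on $\Y_n$ and $\limg$ by right multiplication
of the last coordinate.

\begin{theorem}
The spaces $\varprojlim\Y_n$ and $\limg$ are $G$-equivariantly
homeomorphic. For every $x\in\alb$, the homeomorphism identifies the limit
of the maps $[\xi,v,g]\mapsto[\xi,vg(x),g|_x]$ with the map induced by
$(w,g)\mapsto(wg(x),g|_x)$.
\end{theorem}

\begin{proof}
Take a compact set $Q_0$ meeting every orbit, and put
$Q_k=\bigcup_{v\in\alb^k}I_v(Q_0)$. The space $\Y$ is complete, by local
compactness and co-compactness. The map
$A\mapsto\bigcup_{v\in\alb^m}I_v(A)$ contracts the Hausdorff distance
between non-empty compact sets, so each sequence
$Q_r,Q_{r+m},Q_{r+2m},\ldots$ converges. The closure $Q$ of
$\bigcup_kQ_k$ is therefore compact, and $I_x(Q)\subset Q$ for all $x$. By
properness, the set $N=\{h\in G:Q\cap Q\cdot h\ne\varnothing\}$ is finite.

Let $R$ be the inverse limit of the spaces $Q\times B_n$
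under~\eqref{eq:bonding}. The maps $Q\times B_n\arr B_n$ and
$Q\times B_n\arr\Y_n$ are onto. The first has compact fibers, and the
fibers of the second have at most $|N|$ points. So $R$ maps onto
$\xmo\times G$ and onto $\varprojlim\Y_n$. Both maps are closed, since $R$
is a union of compact sets $R_g$, $g\in G$, whose images form locally
finite families. (The image of $R_g$ in $\Y_0$ lies in $Q\cdot g$.) Thus
$R\arr\limg$ and $R\arr\varprojlim\Y_n$ are quotient maps.

Take two points $(\xi_n,b_n)_{n\ge0}$ and $(\xi'_n,b'_n)_{n\ge0}$ of $R$.
If they have the same image in $\varprojlim\Y_n$, then
$h_n\cdot b_n=b'_n$ for some $h_n\in N$. Conversely, suppose that
$h_n\cdot b_n=b'_n$ for a sequence $h_n$ taking finitely many values. Give
$\Y_n$ the distance between orbits. Then the points $[\xi_n,b_n]$ and
$[\xi'_n,b'_n]=[\xi'_n\cdot h_n,b_n]$ stay a bounded distance apart. The
maps $\Y_{n+m}\arr\Y_n$ are $\lambda$-Lipschitz, so these points coincide.
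Hence the two quotient maps have the same fibers, and they induce a
homeomorphism.

The right action of $G$ and the maps $(\xi,v,g)\mapsto(\xi,vg(x),g|_x)$
commute with~\eqref{eq:bonding}. They therefore act on $R$, which gives
the remaining assertions.
\end{proof}

\end{document}
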